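\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\catE}{\mathbf{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tA}{\mathcal{A}}
\newcommand{\tB}{\mathcal{B}}
\newcommand{\tP}{\mathcal{P}}
\newcommand{\tQ}{\mathcal{Q}}
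\newcommand{\tW}{\mathcal{W}}
\newcommand{\tX}{\mathcal{X}}
\newcommand{\tY}{\mathcal{Y}}
\newcommand{\tZ}{\mathcal{Z}}
\newcommand{\un}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title{Exponentials in exact completions in pointfree topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a locale $X$ is exponentiable in the exact completion of the category of locales if and only if it is weakly exponentiable, and if and only if $-\times X$ preserves surjections. For regular locales this means being C-scattered. Hence, unlike spaces, locales are not weakly cartesian closed, and their exact completion is not cartesian closed. No other way of adjoining stable quotients does better: with $\Baire$ the Baire space, the exponentials $\NN^\QQ$ and $\NN^\Baire$ exist in no finitely complete extension whose objects are stable quotients of locales. We also characterize the weakly exponentiable Grothendieck toposes.
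\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hyland \cite{Hyl81}, a locale is exponentiable precisely when it is locally compact. So the category $\Loc$ of locales, like the category $\Top$ of topological spaces, is not cartesian closed. For spaces this can be repaired by adjoining quotients. Rosick\'y \cite{Ros99} proved that $\Top$ has weak exponentials and deduced that its exact completion $\Top_\ex$ is cartesian closed. In fact $\Top_\ex$ is locally cartesian closed \cite{CR00}, and it contains the equilogical spaces of \cite{BBS04}. Clementino, Hofmann and Ribeiro \cite{CHR20} carried Rosick\'y's argument over to metric spaces, approach spaces and many other categories of $(\mathbb{T},V)$-categories; see also \cite{Rib18}, and \cite{AR20} for the free completion under colimits.

That argument rests on two facts: separated objects embed into injective ones, and injective objects are exponentiable. Both hold for locales. The remaining step, which selects among the maps between two injectives those that carry one given subobject into another, uses points. Cartesian closed categories containing $\Loc$ are known. Vickers and Townsend \cite{VT04} work with all presheaves on $\Loc$, and Heckmann \cite{Hec06} constructs equilocales from families of partial equivalence relations. In neither construction is an object required to be a quotient of a locale, and to our knowledge it has not been decided whether quotients suffice.

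In this paper we show that they do not, and we determine exactly how far they go. A \emph{quotient extension} of $\Loc$ is a finitely complete category $\catE$ which contains $\Loc$ as a full subcategory closed under finite products, and in which every object is the codomain of a set of morphisms from locales that is jointly epic and remains so under pullback. Examples are the exact completion $\Loc_\ex$, the regular completion, and the category of small presheaves. We call a locale $X$ \emph{flat} if $q\times 1_X$ is a surjection for every surjection $q$ of locales. (The word is borrowed from modules, and does not refer to flat sublocales or flat sup-lattices.)

\begin{theorem}\label{th:main}
For a locale $X$ the following assertions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is weakly exponentiable in $\Loc$.
\item $X$ is exponentiable in $\Loc_\ex$.
\item $X$ is exponentiable in some quotient extension of $\Loc$.
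\item $X$ is flat.
\item For every open $U$ of $X$, every non-trivial sublocale of $U$ has a non-trivial locally closed part which is stably relatively compact in $U$.
\end{enumerate}
If $X$ is regular, they hold if and only if $X$ is \emph{C-scattered}: every non-trivial closed sublocale $F$ contains a compact sublocale with non-trivial interior in $F$.
\end{theorem}

Stable relative compactness is defined in Section~\ref{sec:compact}. It follows that \emph{no quotient extension of $\Loc$ is cartesian closed}. The failure occurs already for the natural-number-valued functions on the rationals or on the Baire space (Theorem~\ref{th:N}), although these function spaces exist among equilogical spaces. We also prove the analogue for weak exponentials of the Johnstone--Joyal characterization \cite{JJ82} of exponentiable toposes: a Grothendieck topos is weakly exponentiable exactly when the locale of subobjects of each of its objects is flat (Theorem~\ref{th:topos}).

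C-scattered spaces were studied by Telg\'arsky \cite{Tel71}. Their relevance to locales was found by Isbell \cite{Isb81}, who proved that they are the completely regular spaces whose localic products with spaces are always spatial; see also \cite{Ple96}. The main new step here is that any kind of function space covered by a locale forces flatness. Our proof measures parametrized open covers by an ordinal rank. It is modelled on the boundedness theorem for analytic sets \cite{Kec95}, and on Christensen's theorem that analyticity of a function space forces $\sigma$-compactness \cite{Chr74}. A localic boundedness theorem, used to show that maps need not have Borel images, is due to Chen \cite{Che20}. The arguments below use only frames, and no descriptive set theory or forcing.

Section~\ref{sec:loc} collects the facts about locales that we need, and Section~\ref{sec:covers} introduces parametrized covers and their ranks. Section~\ref{sec:suff} constructs exponentials of flat locales, and Section~\ref{sec:nec} proves the converse. Section~\ref{sec:compact} relates flatness to compactness. In Section~\ref{sec:not} we complete the proof of Theorem~\ref{th:main} and exhibit exponentials that are always missing. Toposes are treated in Section~\ref{sec:topos}, and the last section contains examples.

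\section{The category of locales}\label{sec:loc}

We use classical logic and the axiom of choice. General references are \cite{Joh82} and \cite[Part~C]{Joh02}. We write $\Op X$ for the frame of opens of $X$, and $f^*$ for the frame homomorphism of a map $f$. A locale is \emph{trivial} if $0=1$ in its frame, and $f$ is a \emph{surjection} if $f^*$ is injective.

Surjections and sublocale embeddings form a factorization system, and the sublocales of a locale form a set. Any set of inequalities between opens of $X$ determines a sublocale, through which a map $f$ factors exactly when $f^*$ makes the inequalities true; we say that this sublocale \emph{forces} them. The functor $-\times X$ preserves embeddings and coproducts.

For opens $P,Q$ of $X$, the locally closed sublocale $P\setminus Q$ is the intersection of $P$ with the closed complement of $Q$. Its inverse image under $f$ is contained in $f^*V$ if and only if $f^*P\le f^*Q\vee f^*V$. A \emph{locally closed part} of a sublocale $S$ is a sublocale $S\cap(P\setminus Q)$.

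Every open of $Z\times X$ is a join of \emph{rectangles} $N\times V$, with $N\in\Op Z$ and $V\in\Op X$. Call a down-set of $\Op Z\times\Op X$ \emph{saturated} if it is closed under joins, empty ones included, in each variable separately. Then $\Omega\mapsto\{(N,V)\mid N\times V\le\Omega\}$ is an order isomorphism from $\Op(Z\times X)$ onto the saturated down-sets \cite[II.2.12]{Joh82}. In particular, $N\times V\le N'\times V'$ holds only if $N=0$, or $V=0$, or both $N\le N'$ and $V\le V'$.

A locale is \emph{Boolean} if its frame is a Boolean algebra. We use the following standard facts.
\begin{itemize}
\item[(B1)] Every locale has a smallest dense sublocale, which is Boolean. All sublocales of a Boolean locale are open.
\item[(B2)] Every frame $H$ is a subframe of a complete Boolean algebra in which each element is a join of elements $u\wedge\neg v$ with $u,v\in H$. (Take the regular elements of the assembly of $H$; see \cite[II.2.6--7]{Joh82}.)
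\item[(B3)] If $p$ is a map between Boolean locales, then $p^*$ preserves all meets.
\item[(B4)] For every set of non-trivial Boolean locales there is a non-trivial Boolean locale mapping to all of them. (Take the completion of the coproduct of the Boolean algebras.)
\end{itemize}

A map $e:W\times X\to Y$ is a \emph{weak exponential} if every $f:Z\times X\to Y$ equals $e\cdot(h\times1)$ for some $h:Z\to W$. The locale $X$ is \emph{weakly exponentiable} if such an $e$ exists for every $Y$. We say that $e$ is a \emph{very weak exponential} if, for every $f:Z\times X\to Y$ with $Z$ non-trivial, there are a non-trivial locale $Z'$ and maps $p:Z'\to Z$ and $h:Z'\to W$ with
\[
f\cdot(p\times1)=e\cdot(h\times1).
\]
By (B1) we may then take $Z'$ Boolean.

\begin{lemma}\label{lem:ext}
Let $X,Y$ be locales. If $Y^X$ exists in some quotient extension $\catE$, then there is a very weak exponential $W\times X\to Y$ in $\Loc$.
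\end{lemma}

\begin{proof}
Take a stably jointly epic family $W_j\to Y^X$ with each $W_j$ a locale. The transposes $W_j\times X\to Y$ are maps of locales. They induce $e:W\times X\to Y$, where $W$ is the coproduct of the $W_j$ in $\Loc$.

Given $f:Z\times X\to Y$, pull the family back along the transpose $Z\to Y^X$, and cover each pullback by a jointly epic family of locales $Z_{jk}$. The maps $Z_{jk}\to Z$ are jointly epic in $\catE$, hence in $\Loc$. If $Z$ is non-trivial, then so is some $Z_{jk}$, and its maps to $Z$ and to $W_j$ are as required.
\end{proof}

Finally, we recall the description of the exact completion from \cite{HT96}. Identify locales with representable presheaves, with values in a larger universe. Then $\Loc_\ex$ is the full subcategory of those presheaves $F$ that admit an epimorphism $Z_0\to F$ from a locale such that $Z_0\times_FZ_0$ also admits an epimorphism from a locale. It is closed under finite limits, images and quotients of equivalence relations.

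\section{Covers with parameters}\label{sec:covers}

Fix a locale $X$. For a locale $Z$ and a function $\psi:\Op X\to\Op Z$, put
\[
\un\psi=\bigvee_{V\in\Op X}\psi(V)\times V\ \in\ \Op(Z\times X).
\]
We say that $\psi$ \emph{covers} $U\in\Op X$ if $1\times U\le\un\psi$. For $h:Z'\to Z$ we have $(h\times1)^*\un\psi=\un{h^*\psi}$, so $h^*\psi$ covers $U$ whenever $\psi$ does.

A \emph{$Z$-ideal} is a function $\varphi:\Op X\to\Op Z$ with
\[
\varphi(0)=1\qquad\text{and}\qquad\varphi(V\vee V')=\varphi(V)\wedge\varphi(V').
\]
One may think of an ideal of $\Op X$ that varies over $Z$, with $\varphi(V)$ the region where it contains $V$. Ideals are antitone. The description of inequalities between rectangles gives
\begin{equation}\label{eq:rect}
N\times V'\le\varphi(V)\times V\quad\Longrightarrow\quad N\le\varphi(V').
\end{equation}
Every open $\Omega$ of $Z\times X$ is $\un\varphi$ for a $Z$-ideal $\varphi$, namely $\varphi(V)=\bigvee\{N\mid N\times V\le\Omega\}$.

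Let $A$ be the locale whose frame is generated by symbols $a(V)$, for $V\in\Op X$, subject to the relations saying that $a$ is an ideal. Maps $Z\to A$ correspond to $Z$-ideals. For a set $I$, maps $Z\to A^I$ correspond to $I$-indexed families of $Z$-ideals, and we denote the universal family by $(a_i)_{i\in I}$.

For any $\psi:\Op X\to\Op Z$ put $\psi^0=\psi$ and
\[
\psi^{\alpha+1}(V)=\bigvee\Bigl\{\bigwedge_{V'\in C}\psi^\alpha(V')\Bigm| C\subseteq\Op X,\ V\le\bigvee C\Bigr\},
\]
and take pointwise joins at limit ordinals. The meets are those of $\Op Z$, which frame homomorphisms need not preserve. The sequence increases, so it becomes constant, with a value that we denote by $\psi^\infty$.

\begin{lemma}\label{lem:rank}
Let $\psi:\Op X\to\Op Z$ be a function and $\alpha$ an ordinal.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $N\times V\le\un\psi$ if and only if $N\le\psi^\infty(V)$. In particular, $\psi$ covers $U$ if and only if $\psi^\infty(U)=1$.
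\item Let $k:\Op Z\to\Op Z'$ and $r:\Op X\to\Op X'$ preserve joins, and let $\varphi:\Op X'\to\Op Z'$ satisfy $k\psi\le\varphi r$. Then $k\psi^\alpha\le\varphi^\alpha r$.
\item If $\psi$ is an ideal, so is $\psi^\alpha$. If moreover $\rho:\Op Z\to\Op Z'$ preserves all meets and directed joins, then $\rho\psi$ is an ideal and $(\rho\psi)^\alpha=\rho\psi^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction, $\psi^\alpha(V)\times V\le\un\psi$ for all $\alpha$. Conversely, the pairs $(N,V)$ with $N\le\psi^\infty(V)$ form a saturated down-set containing all pairs $(\psi(V),V)$.

(2) We argue by induction, the limit step being clear. If $V\le\bigvee C$, then $rV\le\bigvee r[C]$, and so
\[
k\Bigl(\bigwedge_{V'\in C}\psi^\alpha(V')\Bigr)\le\bigwedge_{V'\in C}\varphi^\alpha(rV')\le\varphi^{\alpha+1}(rV).
\]

(3) The function $\psi^{\alpha+1}$ is antitone, and taking unions of the sets $C$ shows that it turns finite joins into meets. The join of a chain of ideals is an ideal. This proves the first assertion. Since $\psi^\alpha$ is antitone and two covers $C_1,C_2$ of $V$ have a common refinement, the join defining $\psi^{\alpha+1}(V)$ is directed. The second assertion now follows by induction.
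\end{proof}

We say that \emph{covers of $U$ descend} if, whenever $q:Z'\to Z$ is a surjection and $\varphi$ is a $Z$-ideal such that $q^*\varphi$ covers $U$, already $\varphi$ covers $U$.

\begin{lemma}\label{lem:descend}
$X$ is flat if and only if covers of $U$ descend for every $U\in\Op X$.
\end{lemma}

\begin{proof}
If $X$ is flat, then $(q\times1)^*$ reflects order, and descent follows. Conversely, let $q$ be a surjection and suppose that $(q\times1)^*(N\times U)\le(q\times1)^*\Omega$. The restriction $q^*N\to N$ of $q$ is a surjection. Write the restriction of $\Omega$ to $N\times X$ as $\un\varphi$. Descent gives $N\times U\le\Omega$. As the rectangles form a base, $(q\times1)^*$ reflects order.
\end{proof}

\section{Flat locales are exponentiable in $\Loc_\ex$}\label{sec:suff}

Flatness replaces the step of Rosick\'y's argument that uses points.

\begin{lemma}\label{lem:forall}
Let $X$ be flat and $S$ a sublocale of $K\times X$. There is a sublocale $E$ of $K$ such that a map $g:Z\to K$ factors through $E$ if and only if $g\times1_X$ factors through $S$.
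\end{lemma}

\begin{proof}
Suppose that $g\times1$ factors through $S$, and let $E'$ be the image of $g$. The map $Z\times X\to E'\times X$ is a surjection, so $E'\times X\subseteq S$. Apply this to the map into $K$ from the coproduct of all sublocales $E'$ with $E'\times X\subseteq S$. Its image $E$ is the largest such sublocale, and has the stated property.
\end{proof}

The next proof starts from the observation, going back to \cite{VT04}, that the ideals of $\Op X$ parametrize the maps from $X$ to the Sierpi\'nski locale $\Sier$.

\begin{theorem}\label{th:suff}
Every flat locale is exponentiable in $\Loc_\ex$ and weakly exponentiable in $\Loc$.
\end{theorem}

\begin{proof}
Let $X$ be flat. For a presheaf $F$, the exponential in presheaves is $F^X=F(-\times X)$. The functor $(-)^X$ preserves limits and epimorphisms. We show that it maps $\Loc_\ex$ to itself.

Let $I$ be a set. Then $(\Sier^I)^X(Z)=\Op(Z\times X)^I$, and $(\varphi_i)_i\mapsto(\un{\varphi_i})_i$ is an epimorphism $A^I\to(\Sier^I)^X$. Its kernel pair consists of the pairs of families with $\un{\varphi_i}=\un{\varphi'_i}$ for all $i$. These equations are forced by a sublocale of $A^I\times A^I\times X$, so the kernel pair is representable by Lemma~\ref{lem:forall}. Hence $(\Sier^I)^X$ lies in $\Loc_\ex$.

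Every frame is a coequalizer of free frames, so every locale $Y$ is an equalizer of two maps $\Sier^I\rightrightarrows\Sier^J$. Therefore $Y^X$ lies in $\Loc_\ex$. An epimorphism $W\to Y^X$ from a locale is the same thing as a weak exponential.

Finally, let $F$ in $\Loc_\ex$ be given by epimorphisms $Z_0\to F$ and $Z_1\to Z_0\times_FZ_0$. Then $F^X$ is the quotient of $Z_0^X$ by the equivalence relation which is the image of $Z_1^X\to Z_0^X\times Z_0^X$. So $F^X$ lies in $\Loc_\ex$ as well.
\end{proof}

Since $(-)^X$ also preserves colimits, it follows that flat locales are exponentiable in the category of small presheaves.

\section{Weakly exponentiable locales are flat}\label{sec:nec}

We say that $U\in\Op X$ has \emph{bounded rank} if there is one ordinal $\lambda$ such that $\varphi^\lambda(U)=1$ for every Boolean locale $B$ and every $B$-ideal $\varphi$ covering $U$. We will show that bounded rank implies descent, and then that very weak exponentials bound the rank.

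The first lemma turns a failure of descent into covers of arbitrarily high rank. The parameter locale is a transfinite Artin gluing of copies of the domain of the surjection.

\begin{lemma}\label{lem:tower}
Let $q:Z'\to Z$ be a surjection, $\varphi$ a $Z$-ideal such that $q^*\varphi$ covers $U$, and $\lambda$ an ordinal. There is a map $t:T\to Z$ such that $\chi=t^*\varphi$ covers $U$, and such that $\chi^\lambda(U)=1$ only if $\varphi$ covers $U$.
\end{lemma}

\begin{proof}
Regard $\Op Z$ as a subframe of $\Op Z'$. For $v\in\Op Z'$, let $v^\circ$ be the largest element of $\Op Z$ below $v$. The operator $(-)^\circ$ preserves finite meets. Hence
\[
\Op T=\bigl\{(u_\beta)_{\beta\le\lambda}\bigm| u_\beta\in\Op Z',\ u_\gamma\le u_\beta^\circ\text{ whenever }\beta<\gamma\bigr\}
\]
is a frame under pointwise joins and finite meets. Let $t^*$ send an element of $\Op Z$ to the constant sequence.

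We first show that $\chi$ covers $U$. Put $u=\chi^\infty(U)$, so that $u\times U\le\un\chi$. Suppose that $u\neq1$, and let $\beta$ be least with $u_\beta\ne1$. For $v\in\Op Z'$, let $\iota(v)\in\Op T$ be the sequence equal to $1$ before $\beta$, to $v$ at $\beta$, and to $0$ after $\beta$. Then $\iota$ preserves non-empty joins and $\iota(0)\le u$. Therefore
\[
D=\{(v,V)\mid \iota(v)\times(V\wedge U)\le\un\chi\}
\]
is a saturated down-set of $\Op Z'\times\Op X$. It contains each pair $(\varphi(V),V)$, because $\iota(\varphi(V))\le\iota(0)\vee\chi(V)$. Since $q^*\varphi$ covers $U$, it contains $(1,U)$. By Lemma~\ref{lem:rank}(1) this gives $\iota(1)\le u$, which contradicts $u_\beta\neq1$.

Next, with $\varphi^\infty$ computed in $\Op Z$, we show by induction on $\alpha$ that
\begin{equation}\label{eq:tower}
\chi^\alpha(V)_\beta\le\varphi^\infty(V)\qquad\text{whenever }\alpha\le\beta\le\lambda.
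\end{equation}
This is clear for $\alpha=0$ and at limits. Let $\alpha+1\le\beta$ and $V\le\bigvee C$, and let $m$ be the meet in $\Op T$ of the $\chi^\alpha(V')$ with $V'\in C$. By the induction hypothesis, $m_\alpha\le\varphi^\infty(V')$ for all $V'\in C$. So $m_\alpha^\circ$ lies below the meet of these elements \emph{in $\Op Z$}, and that meet lies below $\varphi^\infty(V)$. Hence $m_\beta\le m_\alpha^\circ\le\varphi^\infty(V)$, which proves \eqref{eq:tower}.

Taking $\alpha=\beta=\lambda$, we see that $\chi^\lambda(U)=1$ implies $\varphi^\infty(U)=1$.
\end{proof}

We now have to replace $T$ by a Boolean locale without lowering the rank. The embedding of (B2) is not enough, since it need not preserve meets. We use instead a pointfree form of the Pixley--Roy hyperspace of finite subsets \cite{PR69}.

\begin{lemma}\label{lem:bool}
For every locale $T$ there are a Boolean locale $B$ and a function $\rho:\Op T\to\Op B$ which preserves all meets and directed joins, and is such that $\rho(u)=1$ only if $u=1$.
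\end{lemma}

\begin{proof}
By (B2), regard $\Op T$ as a subframe of a complete Boolean algebra $D$. Let $P$ be the set of pairs $(F,N)$, where $N\in\Op T$ and $F$ is a finite set of non-zero elements of $D$ below $N$. Preorder $P$ by letting $(F',N')\le(F,N)$ when $N'\le N$ and every element of $F$ lies above an element of $F'$.

A down-set $R\subseteq P$ is \emph{dense below} $p$ if every $p'\le p$ lies above an element of $R$. It is \emph{regular} if it contains every $p$ below which it is dense. The regular down-sets form a complete Boolean algebra $\Op B$. Meets are intersections, and the join of a family consists of the elements below which its union is dense. Put
\[
\rho(u)=\{(F,N)\in P\mid N\le u\}.
\]
This down-set is regular. Indeed, if $N\not\le u$, then $(F\cup\{N\wedge\neg u\},N)$ lies below $(F,N)$ and above no element of $\rho(u)$. Clearly $\rho$ preserves all meets, and $(\emptyset,1)\in\rho(u)$ only if $u=1$.

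Let $(u_j)$ be directed and $(F,N)\in\rho(\bigvee u_j)$. Each $b\in F$ meets some $u_j$. As $F$ is finite, a single $u_j$ meets all of them. Then $(\{b\wedge u_j\mid b\in F\},N\wedge u_j)$ lies in $\rho(u_j)$ and below $(F,N)$. So $\bigcup_j\rho(u_j)$ is dense below every element of $\rho(\bigvee u_j)$, and $\rho$ preserves the join.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $U$ has bounded rank, then covers of $U$ descend.
\end{proposition}

\begin{proof}
Let $\lambda$ be a bound, and let $q$ be a surjection such that $q^*\varphi$ covers $U$. Take $T$ and $\chi$ from Lemma~\ref{lem:tower}, and $\rho:\Op T\to\Op B$ from Lemma~\ref{lem:bool}. By Lemma~\ref{lem:rank}(1) and (3), $\rho\chi$ is a $B$-ideal covering $U$. Hence $\rho(\chi^\lambda(U))=(\rho\chi)^\lambda(U)=1$. It follows that $\chi^\lambda(U)=1$, and so $\varphi$ covers $U$.
\end{proof}

A very weak exponential does not bound the rank at $U$ directly. It does so only on the members of an auxiliary cover of $U$, which depends on the ideal being tested. We overcome this by testing many ideals at once.

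\begin{lemma}\label{lem:uniform}
Let $U\in\Op X$, put $I=\Op X$, and let $\lambda$ be an ordinal. Suppose that for every non-trivial Boolean locale $B$ and every family $(\varphi_i)_{i\in I}$ of $B$-ideals covering $U$, there are a non-trivial Boolean locale $Z$ and a map $p:Z\to B$ such that
\[
1\times U\le\bigvee\{N\times V\mid N\le(p^*\varphi_i)^\lambda(V)\text{ for all }i\in I\}.
\]
Then $U$ has bounded rank.
\end{lemma}

\begin{proof}
Call $V\in\Op X$ \emph{good} if $\varphi^\lambda(V)=1$ for every ideal $\varphi$ that has a Boolean parameter locale and covers $U$. By (B3) and Lemma~\ref{lem:rank}(3), the operation $(-)^\lambda$ on ideals commutes with inverse images along maps of Boolean locales.

If $V$ is not good, take a witness $\varphi$ and restrict it to the open $\neg\varphi^\lambda(V)$. This gives an ideal $\varphi_V$ over a non-trivial Boolean locale which covers $U$ and satisfies $\varphi_V^\lambda(V)=0$. By (B4) we may assume that all these ideals have the same non-trivial Boolean parameter locale $B$. For good $V$, let $\varphi_V$ be constantly $1$.

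Apply the hypothesis to this family. In the displayed join, $N=0$ unless $V$ is good. Hence $1\times U\le1\times G$, where $G$ is the join of the good opens. Since $Z$ is non-trivial, $U\le G$. Taking for $C$ the set of good opens, we get $\varphi^{\lambda+1}(U)=1$ for every ideal $\varphi$ that has a Boolean parameter locale and covers $U$.
\end{proof}

\begin{theorem}\label{th:nec}
If for every locale $Y$ there is a very weak exponential $W\times X\to Y$, then $X$ is flat.
\end{theorem}

\begin{proof}
Fix $U\in\Op X$ and put $I=\Op X$. Let $Y$ be the sublocale of $A^I\times X$ forcing $1\times U\le\un{a_i}$ for all $i\in I$. Take a very weak exponential $e:W\times X\to Y$, and regard it as a map into $A^I\times X$. Define $\psi_i:\Op X\to\Op W$ by
\[
\psi_i(V')=\bigvee\{M\in\Op W\mid M\times V'\le e^*(a_i(V)\times V)\text{ for some }V\in\Op X\}.
\]
Then $\un{\psi_i}=e^*\un{a_i}\ge e^*(1\times U)$. Choose $\lambda$ with $\psi_i^\lambda=\psi_i^\infty$ for all $i$. We verify the hypothesis of Lemma~\ref{lem:uniform} for this $\lambda$.

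Let $(\varphi_i)_{i\in I}$ be a family as in that lemma, classified by $b:B\to A^I$. The map $b\times1$ factors through $Y$. So there are a non-trivial Boolean $Z$ and maps $p:Z\to B$ and $h:Z\to W$ with $e\cdot(h\times1)=(b\cdot p)\times1$.

If $M\times V'\le e^*(a_i(V)\times V)$, then $h^*M\times V'\le p^*\varphi_i(V)\times V$, and so $h^*M\le p^*\varphi_i(V')$ by \eqref{eq:rect}. Thus $h^*\psi_i\le p^*\varphi_i$, and Lemma~\ref{lem:rank}(2) gives
\[
h^*\psi_i^\lambda\le(p^*\varphi_i)^\lambda.
\]
Now consider the rectangles $M\times V\le e^*(1\times U)$. By Lemma~\ref{lem:rank}(1), each satisfies $M\le\psi_i^\lambda(V)$, and hence $h^*M\le(p^*\varphi_i)^\lambda(V)$, for all $i$. The join of the rectangles $h^*M\times V$ is $(h\times1)^*e^*(1\times U)=1\times U$, as required.

Therefore every $U$ has bounded rank, and $X$ is flat by Proposition~\ref{prop:bounded} and Lemma~\ref{lem:descend}.
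\end{proof}

\section{Flatness and compactness}\label{sec:compact}

Let $S$ be a sublocale of an open $U$ of $X$. We say that $S$ is \emph{stably relatively compact in $U$}, and write $S\Subset U$, if
\[
\bigvee\{\varphi(V)\mid V\in\Op X,\ S\subseteq V\}=1
\]
for every locale $Z$ and every $Z$-ideal $\varphi$ covering $U$. For $Z=1$ the condition is ordinary relative compactness: every open cover of $U$ has a finite subfamily covering $S$.

\begin{lemma}\label{lem:compact}
If $S\subseteq K\subseteq U$ with $K$ a compact sublocale, then $S\Subset U$.
\end{lemma}

\begin{proof}
For an ideal $\varphi$, put $n_\alpha=\bigvee\{\varphi^\alpha(V)\mid K\subseteq V\}$. If $K\subseteq V\le\bigvee C$, then a finite $C_0\subseteq C$ covers $K$. Since $\varphi^\alpha$ is an ideal,
\[
\bigwedge_{V'\in C}\varphi^\alpha(V')\le\varphi^\alpha\Bigl(\bigvee C_0\Bigr)\le n_\alpha.
\]
So $n_{\alpha+1}=n_\alpha$, and by induction $n_\alpha=n_0$ for all $\alpha$. If $\varphi$ covers $U$, then $n_\alpha=1$ for large $\alpha$.
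\end{proof}

\begin{proposition}\label{prop:scattered}
Covers of $U$ descend if and only if every non-trivial sublocale $S$ of $U$ has a non-trivial locally closed part $S'$ with $S'\Subset U$.
\end{proposition}

\begin{proof}
Assume the latter condition. Let $q:Z'\to Z$ be a surjection such that $q^*\varphi$ covers $U$. Suppose that the sublocale $L=(1\times U)\setminus\un\varphi$ of $Z\times X$ is non-trivial. Its image $S$ in $X$ is then a non-trivial sublocale of $U$. Choose a non-trivial $S'=S\cap(P\setminus Q)$ with $S'\Subset U$. Since $L\to S$ is a surjection, the inverse image $L'$ of $P\setminus Q$ in $L$ is non-trivial, and $L'\subseteq Z\times S'$. The join $\bigvee\{\varphi(V)\mid S'\subseteq V\}$ is sent to $1$ by $q^*$, so it equals $1$. Hence $Z\times S'\subseteq\un\varphi$, which is impossible because $L'$ is disjoint from $\un\varphi$. So $L$ is trivial, and $\varphi$ covers $U$.

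Conversely, assume that covers of $U$ descend. Consider the inequalities
\begin{equation}\label{eq:law}
\varphi(V_0)\le\bigvee_{V\in\cU}\varphi(V),\qquad\text{where }V_0\in\Op X\text{ and }\cU\subseteq\Op X.
\end{equation}
Call such an inequality a \emph{law} if it holds for all ideals covering $U$, over all parameter locales.

We claim that \emph{an ideal $\varphi$ satisfying all laws covers $U$}. For each inequality which is not a law, choose a counterexample. Together these form an ideal $\omega$ over the coproduct of their parameter locales, which covers $U$ and satisfies exactly the laws. The joins of values of $\omega$ form a subframe $H$. By descent, $\omega$ still covers $U$ when regarded as $H$-valued. The assignment $\bigvee\omega[\cU]\mapsto\bigvee\varphi[\cU]$ is a well-defined frame homomorphism on $H$ which sends $\omega$ to $\varphi$. This proves the claim.

Let $S\subseteq U$ be non-trivial. Embed $\Op S$ into a complete Boolean algebra $\Op B$ as in (B2), and let $x:B\to X$ be the resulting map. Then $\varphi(V)=\neg x^*V$ defines a $B$-ideal. It does not cover $U$, because the graph $B\to B\times X$ of $x$ pulls $\un\varphi$ back to $0$ and $1\times U$ back to $1$. So $\varphi$ violates some law \eqref{eq:law}. For this law, put
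\[
\cU'=\{V'\in\Op X\mid V\le V'\vee V_0\text{ for some }V\in\cU\}.
\]

If $\psi$ is an ideal covering $U$, then $\psi_0(V)=\bigvee\{\psi(V')\mid V\le V'\vee V_0\}$ defines an ideal with $\psi_0\ge\psi$ and $\psi_0(V_0)=1$. Applying the law to $\psi_0$ gives
\begin{equation}\label{eq:one}
\bigvee_{V'\in\cU'}\psi(V')=1.
\end{equation}
On the other hand, $\varphi(V_0)\wedge\varphi(V')=\varphi(V_0\vee V')\le\bigvee\varphi[\cU]$ for every $V'\in\cU'$. As $\varphi$ violates the law, $\bigvee\varphi[\cU']\neq1$; that is, $\bigwedge_{V'\in\cU'}x^*V'\ne0$. By (B2) this meet lies above a non-zero element $x^*P\wedge\neg x^*Q$ with $P,Q\in\Op X$. Then $S'=S\cap(P\setminus Q)$ is non-trivial and is contained in every $V'\in\cU'$. By \eqref{eq:one}, $S'\Subset U$.
\end{proof}

\begin{proposition}\label{prop:regular}
For a regular locale $X$ the following are equivalent: $X$ is flat; covers of the top element of $\Op X$ descend; $X$ is C-scattered.
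\end{proposition}

\begin{proof}
The first assertion implies the second by Lemma~\ref{lem:descend}.

Assume the second, and let $F$ be a non-trivial closed sublocale, with smallest dense sublocale $S$. By Proposition~\ref{prop:scattered} and (B1), there is an open $P$ such that $S'=S\cap P$ is non-trivial and $S'\Subset X$. The closure $K\subseteq F$ of $S'$ contains $F\cap P$, so it remains to see that $K$ is compact. Take an open cover of $K$ and add to it the complement of $K$. By regularity, the opens whose closure lies in a member of this family cover $X$. Finitely many of them cover $S'$, and their closures cover $K$. So $K$ is compact.

Assume that $X$ is C-scattered, and let $S\subseteq U$ be non-trivial. By regularity there is an open $V$ whose closure lies in $U$ and which meets $S$. Let $F\subseteq U$ be the closure of $S\cap V$. There are an open $P$ and a compact $K$ with $F\cap P$ non-trivial and $F\cap P\subseteq K\subseteq F$. Then $S\cap V\cap P$ is non-trivial, by density, and it is stably relatively compact in $U$ by Lemma~\ref{lem:compact}. So $X$ is flat by Proposition~\ref{prop:scattered} and Lemma~\ref{lem:descend}.
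\end{proof}

\section{$\Loc$ is not weakly cartesian closed}\label{sec:not}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:suff}, (iv) implies (i) and (ii), and clearly (ii) implies (iii). Each of (i) and (iii) provides very weak exponentials, the latter by Lemma~\ref{lem:ext}. So each implies (iv) by Theorem~\ref{th:nec}. The equivalence of (iv) and (v) follows from Lemma~\ref{lem:descend} and Proposition~\ref{prop:scattered}. The regular case is Proposition~\ref{prop:regular}.
\end{proof}

The codomain $Y$ used in Theorem~\ref{th:nec} is large and far from Hausdorff. For zero-dimensional second countable locales, the discrete locale $\NN$ is enough.

\begin{theorem}\label{th:N}
Let $X$ be a locale with a countable base of complemented opens. Then $\NN^X$ exists in some quotient extension of $\Loc$ if and only if there is a weak exponential $W\times X\to\NN$, and if and only if $X$ is C-scattered.
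\end{theorem}

\begin{proof}
The locale $X$ is regular. By Theorem~\ref{th:main}, Lemma~\ref{lem:ext} and Propositions~\ref{prop:bounded} and~\ref{prop:regular}, it suffices to show that $1\in\Op X$ has bounded rank whenever there is a very weak exponential $e:W\times X\to\NN$. Put
\[
\psi(V)=\bigvee\{M\in\Op W\mid M\times V\le e^*\{n\}\text{ for some }n\}.
\]
Then $\psi$ covers $1$, so $\psi^\lambda(1)=1$ for some $\lambda$.

Suppose that $\lambda$ is not a bound. As in the proof of Lemma~\ref{lem:uniform}, there is an ideal $\varphi$ over a non-trivial Boolean locale $B$ which covers $1$ and has $\varphi^\lambda(1)=0$. Let $(V_n)_{n\in\NN}$ be a base of complemented opens. The rectangles $R_n=\varphi(V_n)\times V_n$ are complemented, and they cover $B\times X$ because $\varphi$ is antitone. So $f^*\{n\}=R_n\wedge\neg\bigvee_{m<n}R_m$ defines a map $f:B\times X\to\NN$.

Take a non-trivial Boolean $Z$ and maps $p,h$ with $f\cdot(p\times1)=e\cdot(h\times1)$. By \eqref{eq:rect}, $h^*\psi\le p^*\varphi$. Lemma~\ref{lem:rank} now gives, in $\Op Z$,
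\[
1=h^*\psi^\lambda(1)\le(p^*\varphi)^\lambda(1)=p^*(\varphi^\lambda(1))=0,
\]
a contradiction.
\end{proof}

In the space $\QQ$ of rationals and in the Baire space $\Baire$, every compact subset has empty interior. Therefore:

\begin{corollary}\label{cor:not}
$\Loc$ is not weakly cartesian closed, and neither $\NN^\QQ$ nor $\NN^\Baire$ exists in any quotient extension of $\Loc$. In particular, the exact completion, the regular completion and the free cocompletion of $\Loc$ are not cartesian closed.
\end{corollary}

\section{Weakly exponentiable toposes}\label{sec:topos}

In this section toposes are Grothendieck toposes, and weak exponentials are defined as before, with isomorphism in place of equality. For an object $c$ of a topos $\tX$, let $X_c$ be the locale whose frame is $\Sub(c)$.

For objects $z$ of $\tZ$ and $c$ of $\tX$, write $z\boxtimes c$ for the product of their inverse images in the product topos $\tZ\times\tX$. These objects generate $\tZ\times\tX$ as $z$ and $c$ range over generating sets. Moreover,
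\begin{equation}\label{eq:sub}
\Sub(z\boxtimes c)\cong\Op(Z_z\times X_c),
\end{equation}
with the subobjects $z'\boxtimes c'$ as rectangles. This holds because the slice over $z\boxtimes c$ is $\tZ/z\times\tX/c$, hyperconnected morphisms are stable under pullback, and $\Sh$ preserves products of locales \cite[C2.4]{Joh02}.

\begin{theorem}\label{th:topos}
For a topos $\tX$ the following assertions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tX$ is weakly exponentiable.
\item $-\times\tX$ preserves surjections.
\item The locale $X_c$ is flat for every object $c$ of $\tX$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(ii). A surjection $q:\tZ'\to\tZ$ induces surjections of locales $Z'_{q^*z}\to Z_z$. By \eqref{eq:sub}, $(q\times1)^*$ is injective on the subobjects of each generator $z\boxtimes c$. So it inverts no proper monomorphism, and $q\times1$ is a surjection.

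(ii)$\Rightarrow$(i). Here we follow \cite{Ros99}. Given $\tY$, embed $\tX$ and $\tY$ in toposes $\tQ$ and $\tP$ of presheaves on small categories with finite limits. Such toposes are injective with respect to inclusions \cite{Joh81} and exponentiable \cite{JJ82}. Put $\tA=\tP^\tQ$, and let $\varepsilon:\tA\times\tX\to\tP$ be the restriction of the evaluation. Let $\tW$ be the coproduct of all subtoposes $\tB$ of $\tA$ such that $\varepsilon$ maps $\tB\times\tX$ into $\tY$. We obtain $e:\tW\times\tX\to\tY$.

Any $f:\tZ\times\tX\to\tY$ extends to a morphism $\tZ\times\tQ\to\tP$, whose transpose $\tZ\to\tA$ has an image $\tB$. Since $\tZ\times\tX\to\tB\times\tX$ is a surjection, $\tB$ is one of the summands of $\tW$. Hence $f$ factors through $e$ as required.

(i)$\Rightarrow$(iii). Fix an object $U$ of $\tX$. We use the notation of Section~\ref{sec:covers} for the locale $X_U$, whose top open is $U$, and we put $I=\Sub(U)$. Let $\tY$ be the largest subtopos of $\Sh(A^I)\times\tX$ in which all the subobjects $\un{a_i}$ of $1\boxtimes U$ become invertible. Take a weak exponential $e:\tW\times\tX\to\tY$, and regard it as a morphism into $\Sh(A^I)\times\tX$.

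Let $\sigma:w\boxtimes c\to e^*(1\boxtimes U)$ range over all such morphisms, with $w$ and $c$ in fixed generating sets. They form a jointly epic set. Define $\psi_{\sigma,i}:\Sub(c)\to\Sub(w)$ by
\[
\psi_{\sigma,i}(V')=\bigvee\{M\mid\sigma\text{ maps }M\boxtimes V'\text{ into }e^*(a_i(V)\boxtimes V)\text{ for some }V\le U\}.
\]
Since $e$ factors through $\tY$, each $\psi_{\sigma,i}$ covers $c$, by \eqref{eq:sub}. Choose $\lambda$ such that $\psi_{\sigma,i}^\lambda(c)=w$ for all $\sigma$ and $i$.

Let $B$ be a non-trivial Boolean locale, and let $b:B\to A^I$ classify ideals $\varphi_i$ covering $U$. There are $h:\Sh(B)\to\tW$ and an isomorphism $e\cdot(h\times1)\cong b\times1$. Under it, the morphisms $\sigma$ become a jointly epic family $\tau:h^*w\boxtimes c\to1\boxtimes U$ in $\Sh(B)\times\tX$.

The graph of each $\tau$ is a subobject of $h^*w\boxtimes(c\times U)$, and hence a join of rectangles $m\boxtimes d$. For one such rectangle, define join-preserving maps $k:\Sub(w)\to\Op B$ and $r:\Sub(c)\to\Sub(U)$ by
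\[
k(M)=\text{the support of }m\wedge h^*M,\qquad r(V')=\text{the image of }d\wedge(V'\times U)\text{ in }U.
\]
Then $k(M)\boxtimes r(V')$ is contained in the image of $h^*M\boxtimes V'$ under $\tau$. If $\sigma$ maps $M\boxtimes V'$ into $e^*(a_i(V)\boxtimes V)$, that image lies in $\varphi_i(V)\boxtimes V$, and \eqref{eq:rect} gives $k(M)\le\varphi_i(r(V'))$. Thus $k\psi_{\sigma,i}\le\varphi_ir$. By Lemma~\ref{lem:rank}(2),
\[
k(w)\le\varphi_i^\lambda(r(c))\qquad\text{for all }i\in I.
\]
The rectangle $k(w)\boxtimes r(c)$ is the image of $m\boxtimes d$ in $1\boxtimes U$. As $\sigma$, $m$ and $d$ vary, these images have join $1\boxtimes U$. So Lemma~\ref{lem:uniform} applies with $p=1_B$, and by Proposition~\ref{prop:bounded} covers of the top open of $X_U$ descend.

This holds for every object $U$. For $V\le U$, an ideal on $\Sub(U)$ covers $V$ if and only if its restriction to $\Sub(V)$ does. Hence $X_U$ is flat by Lemma~\ref{lem:descend}.
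\end{proof}

\begin{corollary}\label{cor:sh}
For a locale $X$, the topos $\Sh(X)$ is weakly exponentiable if and only if $X$ is flat. In particular, the $2$-category of toposes is not weakly cartesian closed.
\end{corollary}

\begin{proof}
The locales $X_c$ are the locales \'etale over $X$. Flatness passes to open sublocales, and it can be checked on the members of an open cover.
\end{proof}

\section{Examples}\label{sec:examples}

Closed sublocales of a space are subspaces, and compact sublocales of a regular locale are closed. So a regular space is C-scattered as a locale exactly when each non-empty closed subspace has a point with a compact neighbourhood in that subspace. Theorems~\ref{th:main} and~\ref{th:topos} now give the following.

\begin{examples}
\begin{enumerate}
\item \emph{A Polish space is exponentiable in $\Loc_\ex$ if and only if it is $\sigma$-compact.} A $\sigma$-compact Polish space is C-scattered by the Baire category theorem. Conversely, in a C-scattered Polish space, repeatedly removing the points of local compactness exhausts the space in countably many steps, and each step removes a $\sigma$-compact set.

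\item The exact completion does have more exponentiable locales than $\Loc$. For instance, \emph{the open upper half-plane together with one boundary point is exponentiable in $\Loc_\ex$ but not in $\Loc$}.

\item \emph{A Hausdorff topological group is exponentiable in $\Loc_\ex$ if and only if it is locally compact}, by homogeneity. Thus $\RR^\NN$ and the infinite-dimensional normed spaces are exponentiable in no quotient extension of $\Loc$.

\item \emph{A Boolean locale is weakly exponentiable if and only if it is discrete.} Indeed, Boolean locales are regular, and the compact ones are finite, so the atomless part of a C-scattered Boolean locale is trivial.

\item Consequently, \emph{a Boolean topos is weakly exponentiable if and only if it is atomic}. In particular, the topos of continuous actions of any topological group on sets is weakly exponentiable, while the topos of sheaves on the Lebesgue measure algebra is not.
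\end{enumerate}
\end{examples}

\end{document}
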